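\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbf B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vol}[1]{\operatorname{vol}\left(#1\right)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\title{Quantitative Helly theorems with any number of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
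\begin{abstract}
By a theorem of B\'ar\'any, Katchalski and Pach \cite{BKP82,BKP84}, sharpened by Nasz\'odi \cite{Na16}, some $2d$ members of a family of convex sets in $\R^d$ determine the volume of its intersection up to a factor $d^{O(d)}$. How many members are needed for a prescribed factor $\lambda^d$? We show that, for all $d\geq2$ and $1<\lambda\leq\sqrt d$, the answer is $\lambda\sqrt d\,(1-\lambda^{-2})^{-(d-1)/2}$, up to a universal multiplicative constant. We also find the asymptotically exact loss in the corresponding problem for the diameter, for any superlinear number of sets.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Throughout, $d\geq 2$, the letters $c,C$ stand for positive universal constants that may change from line to line, and
\[
 M(d,\lambda)=\lambda\sqrt d\left(1-\frac1{\lambda^2}\right)^{-\frac{d-1}2}.
\]

\begin{thm}\label{thm:vol}
Let $1<\lambda\leq\sqrt d$. Any family $\FF$ of convex sets in $\R^d$ with $0<\vol{\cap\FF}<\infty$ has a subfamily $\GG$ with
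\[
 |\GG|\leq CM(d,\lambda)\quad\mbox{and}\quad\vol{\cap\GG}\leq\lambda^d\vol{\cap\FF}.
\]
\end{thm}

The half-spaces that contain the Euclidean unit ball $\B$ show that only the constant $C$ can be improved, whatever $d$ and $\lambda$ are.

\begin{thm}\label{thm:ball}
Let $1<\lambda\leq\sqrt d$. If $P\supset\B$ is the intersection of $N$ half-spaces in $\R^d$, and $\vol P\leq\lambda^d\vol\B$, then $N\geq cM(d,\lambda)$.
\end{thm}

For example, to capture the volume up to a factor $1+\eps\leq 2$, the right number of sets is of order $\sqrt d\,\big(d/(2\log(1+\eps))\big)^{(d-1)/2}$. Applied to the supporting half-spaces of a convex body, the two theorems say that, up to a universal factor in the number of facets, no body is harder to approximate in volume by circumscribed polytopes than the ball. For inscribed polytopes and their vertices, the ball is the hardest by Macbeath's theorem \cite{Ma51}. We will prove Theorem~\ref{thm:vol} in a colorful form, see Section~\ref{sec:vol}.

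B\'ar\'any, Katchalski and Pach also considered the diameter. It needs a different argument.

\begin{thm}\label{thm:diam}
Let $1<\lambda\leq\sqrt d$. Any family $\FF$ of closed convex sets in $\R^d$ with $0<\diam(\cap\FF)<\infty$ has a subfamily $\GG$ with
\[
 |\GG|\leq \frac{Cd^2}{\lambda^2(\lambda^2-1)}M(d,\lambda)\quad\mbox{and}\quad\diam(\cap\GG)\leq\lambda\diam(\cap\FF).
\]
\end{thm}

\begin{cor}\label{cor:asymp}
Let $d\to\infty$ and $N/d\to\infty$. Both for the volume and for the diameter, the infimum of those $\lambda$ that can be guaranteed with $|\GG|\leq N$ is
\[
 (1+o(1))\left(1-(d/N)^{2/d}\right)^{-1/2}.
\]
If, in addition, $\log N=o(d)$, then this is $(1+o(1))\sqrt{d/(2\log(N/d))}$.
\end{cor}

For subfamilies of size $2d$, Nasz\'odi \cite{Na16} proved the volume bound $d^{O(d)}$ conjectured in \cite{BKP82}, and Brazitikos \cite{Br17} lowered it to $(Cd)^{3d/2}$. Ivanov \cite{Iv26} has a colorful version with the bound $d^{O(d^2)}$. Estimates that improve as more sets are allowed appear in \cite{FGM22}. Friedland \cite{Fr26} obtained $(Cd)^{d/2}$ with $Cd$ sets, which corresponds to the endpoint $\lambda=\sqrt d$ of Theorem~\ref{thm:vol}. Near the other endpoint, De~Loera, La~Haye, Rolnick and Sober\'on \cite{DLRS17} reduced the problem to approximation by circumscribed polytopes, losing a factor $d$ in the number of sets. For the ball, the classical estimates \cite{CP88,Gl89} give $\log(N/d)$ up to a constant factor when $\lambda$ is large; Theorem~\ref{thm:ball} does so for $N$ itself.

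For the diameter, $2d$ sets give the ratio $2d^2$, see \cite{AAK23} and the earlier \cite{IN22}, and quadratically many sets give the order $\sqrt d$, see \cite{DS21}. When $N$ is superpolynomial in $d$, the diameter part of Corollary~\ref{cor:asymp} can also be derived from coverings of the sphere and Carath\'eodory's theorem. Our subfamilies are always allowed at least $Cd$ members, so we do not settle the conjecture of \cite{BKP82} that $2d$ sets suffice for the diameter ratio $C\sqrt d$.

We now collect the notation and the four lemmas on which the proofs rest. We write $a\asymp b$ for $cb\leq a\leq Cb$, and $a_\pm=\max\{\pm a,0\}$. The support function of $K$ is $h_K$. For $r>1$, let $\delta(r)$ be the fraction of the volume of $r\B$ that lies in the half-space $\{x_1\geq 1\}$. It is continuous and increasing in $r$, and $\delta(r)\asymp\sqrt d\int_t^1(1-y^2)^{(d-1)/2}\dd y$, where $t=1/r$. For $1<r\leq2\sqrt d$, we have
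\begin{equation}\label{eq:cap}
 \delta(r)\asymp\sqrt d\int_t^{\min\{1,2t\}}(1-y^2)^{\frac{d-1}2}\dd y\asymp\frac r{\sqrt d}\left(1-r^{-2}\right)^{\frac{d+1}2}.
\end{equation}
To see this, multiply the integrand by $y/t$ for the upper bounds, and by $y/(2t)$ for the lower bounds, integrate, and use $1-4t^2\leq(1-t^2)e^{-3t^2}$ and $t^2\geq1/(4d)$.

We call a point \emph{$\eta$-deep} in a convex body $P$ if every half-space containing the point contains at least an $\eta$ fraction of the volume of $P$.

\begin{lem}[Deep points]\label{lem:deep}
Let $P$ be a convex body in $\R^d$, and $r>1$. The set of $\delta(r)/e$-deep points of $P$ has volume at least $r^{-d}\vol P$.
\end{lem}

\begin{lem}[Dropping a half-space]\label{lem:drop}
Let a convex body $P$ be the intersection of $n\geq11d$ closed half-spaces. Then some $n-1$ of them have intersection of volume at most $(1+2d/n)\vol P$.
\end{lem}

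Both are proved by classical methods in Section~\ref{sec:deep}. The next lemma is well known.

\begin{lem}[Conditioning on slabs]\label{lem:gauss}
Let $G$ be a centered Gaussian vector in $\R^d$ with covariance $s^2I$, and let $S_1,\ldots,S_N$ be origin-symmetric slabs of positive width. Let $X$ be $G$ conditioned on $G\in\cap S_i$, and let $\kappa=-\log\PP(G\in\cap S_i)$. Then
\begin{enumerate}
 \item[(a)] $\kappa\leq-\sum_i\log\PP(G\in S_i)$;
 \item[(b)] $\E f(\iprod uX)\leq\E f(\iprod uG)$ for any $u\in\R^d$ and any convex $f:\R\to[0,\infty)$;
 \item[(c)] $d-2\sqrt{d\kappa}\leq\E|X|^2/s^2\leq d$.
\end{enumerate}
\end{lem}

Here (a) is \v Sid\'ak's lemma \cite{Si67}. Part (b) holds because, by Pr\'ekopa's theorem, the density of $\iprod uX$ is that of $\iprod uG$ times an even log-concave function. It implies the upper bound in (c). For the lower bound, set $x=\E|X|^2/(ds^2)\leq1$. The relative entropy of $X$ with respect to $G$ is $\kappa$, and Gaussian vectors maximize entropy for a given second moment. Hence $\kappa\geq\frac d2(x-1-\log x)\geq\frac d4(1-x)^2$.

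The last lemma, proved in Section~\ref{sec:net}, is the main ingredient of Theorem~\ref{thm:diam}. It resembles the $\eps$-net theorem for half-spaces, but it bounds the total amount by which an inequality is violated, and it has no logarithmic factor.

\begin{lem}\label{lem:net}
Let $q_1,\ldots,q_m\in\R^d$, $\mu_1,\ldots,\mu_m>0$ and $0<\eps\leq1$. There is a set $S$ of at most $Cd/\eps$ indices such that every affine function $g$ with $g(q_i)\geq0$ for all $i\in S$ satisfies
\[
 \sum_{i=1}^m\mu_i\,g(q_i)_-\leq\eps\sum_{i=1}^m\mu_i\,g(q_i).
\]
\end{lem}

\section{Proof of Theorem~\ref{thm:vol}}\label{sec:vol}

We prove the following statement, from which the theorem follows by scaling, and by taking all the families equal.

\emph{Let $N\geq CM(d,\lambda)$, and let $\FF_1,\ldots,\FF_N$ be families of convex sets with $0<\vol{\cap\FF_j}\leq1$. Then there are sets $F_j\in\FF_j$ with $\vol{F_1\cap\ldots\cap F_N}\leq\lambda^d$.}

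Replace each set by the closed half-spaces that contain it. Since the members of $\FF_j$ have a common interior point, this only replaces $\cap\FF_j$ by its closure. So we assume that the families consist of closed half-spaces.

\begin{claim}\label{claim:cut}
Let $P$ be a convex body of volume $R^d>1$. Then, for every $j$, there is an $H\in\FF_j$ with $\vol{P\cap H}\leq(1-\delta(R)/3)\vol P$.
\end{claim}

Indeed, pick $r\in(1,R)$ with $\delta(r)/e\geq\delta(R)/3$. By Lemma~\ref{lem:deep}, the $\delta(R)/3$-deep points of $P$ form a set of volume greater than one. So one of them lies outside some $H\in\FF_j$. The complement of $H$ is a half-space containing this point, and Claim~\ref{claim:cut} follows.

First, we use $n$ families to bring the volume below $(2\sqrt d)^d$. By \eqref{eq:cap}, $\delta(\sqrt d)\geq c$, so we can fix $n$ with $11d\leq n\leq Cd$ and
\begin{equation}\label{eq:choicen}
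 (1+2d/n)^2\big(1-\delta(\sqrt d)/3\big)<1.
\end{equation}
Let $V$ be the infimum of $\vol{H_1\cap\ldots\cap H_n}$ over all choices $H_j\in\FF_j$.

We check that $V$ is finite. As $\cap\FF_j$ is bounded and non-empty, the outer normals of the members of $\FF_j$ positively span $\R^d$. Choose linearly independent normals $u_1,\ldots,u_d$, one from each of the first $d$ families. By the colorful Carath\'eodory theorem for cones \cite{Ba82}, $-(u_1+\ldots+u_d)$ is a non-negative combination of $d$ normals, one from each of the next $d$ families. No $x\neq0$ has a non-positive scalar product with all these $2d$ normals, so the corresponding half-spaces have bounded intersection.

Suppose that $V>d^{d/2}$, and take a choice whose intersection has volume at most $(1+2d/n)V$. Drop a half-space by Lemma~\ref{lem:drop}, and then add one from the same family by Claim~\ref{claim:cut}. By \eqref{eq:choicen}, the new intersection has volume less than $V$, which is impossible. Thus some choice from the first $n$ families has intersection of volume $R_0^d$ with $R_0\leq2\sqrt d$.

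Next, as long as the current intersection has volume $R_i^d>\lambda^d$, we cut it with a half-space from a new family, as in Claim~\ref{claim:cut}, and denote the new volume by $R_{i+1}^d$. For every cut but the last, we have $R_{i+1}>\lambda$ and $d\log(R_i/R_{i+1})\geq\delta(R_i)/3$. Since $\delta$ is increasing, this gives $\int_{R_{i+1}}^{R_i}\frac{3d}{r\delta(r)}\dd r\geq1$. By \eqref{eq:cap}, the number of these cuts is at most
\[
 \int_\lambda^{2\sqrt d}\frac{3d}{r\delta(r)}\dd r\leq Cd^{3/2}\int_0^{1/\lambda}(1-t^2)^{-\frac{d+1}2}\dd t.
\]
The last integrand is increasing, so at least half of the integral comes from $t\geq1/(2\lambda)$. Hence the integral is at most
\[
 4\lambda\int_0^{1/\lambda}t(1-t^2)^{-\frac{d+1}2}\dd t\leq\frac{4\lambda}{d-1}\left(1-\lambda^{-2}\right)^{-\frac{d-1}2}.
\]
We have used at most $n+1+CM(d,\lambda)$ families. As $M(d,\lambda)\geq\lambda\sqrt d\,e^{d/(4\lambda^2)}\geq d/2$, Theorem~\ref{thm:vol} is proved.

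\begin{rem}
Cutting at deep points is the principle of the center of gravity method in optimization. Floating bodies, that is, sets of deep points, were used in a different way for Helly-type problems by Rolnick and Sober\'on \cite{RS17}.
\end{rem}

\section{Proof of Theorem~\ref{thm:ball}}

Moving the half-spaces inward, we assume that $P=\{x:\iprod{u_i}x\leq1,\ i=1,\ldots,N\}$ with unit vectors $u_i$. Put
\[
 k=\lambda^2,\qquad p=d/\lambda^2,\qquad m(r)=\left(1-r^{-2}\right)^{\frac{d-1}2}.
\]
Then $M(d,\lambda)=k\sqrt p/m(\lambda)$, and
\begin{equation}\label{eq:logder}
 \frac{rm'(r)}{m(r)}=\frac{d-1}{r^2-1}.
\end{equation}

\begin{claim}\label{claim:ball}
There are universal constants $A_0,C_1$ such that if $\min\{k,p\}\geq A_0$ and $N\leq M(d,\lambda)$, then any $P$ of the above form has volume at least $e^{-C_1k}\vol{\lambda\B}$.
\end{claim}

We first deduce the theorem. Let $A\geq2A_0+2$ be a constant with $e^{6C_1/A}\leq2$.

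Assume that $\min\{k,p\}\geq A$, and let $\lambda'=\lambda e^{3C_1/p}\leq\sqrt2\lambda$. If $N\leq M(d,\lambda')$, then the claim, applied with $\lambda'$, gives $\vol P\geq e^{-2C_1k+3C_1k}\vol{\lambda\B}$, contrary to the hypothesis. So $N>M(d,\lambda')$, and $M(d,\lambda')\geq e^{-6C_1}M(d,\lambda)$ by \eqref{eq:logder}.

If $k\geq A>p$, then $M(d,\lambda)\leq de^p\leq Cd$, while $N>d$ since $P$ is bounded.

If $k<A$, let $\eta=1-\lambda^{-2}$ and $r=\lambda e^{\eta/d}$. Each half-space removes a $\delta(r)$ fraction of $r\B$, so $\lambda^d\geq r^d(1-N\delta(r))$, and $N\delta(r)\geq1-e^{-\eta}\geq\eta/2$. By \eqref{eq:logder}, $m(r)\leq e\,m(\lambda)$. Hence \eqref{eq:cap} gives $\delta(r)\leq C\lambda\eta\,m(\lambda)/\sqrt d$, and $N\geq cM(d,\lambda)/k$, as required.

It remains to prove Claim~\ref{claim:ball}. We build a random point of $P$ with large entropy by a Gaussian walk whose steps are restricted near the facets. Walks of this kind are familiar from discrepancy theory \cite{LM15}. Let $\ell=\min\{k,p\}$, which is as large as we wish, and let
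\[
 J=\lceil8\log\ell\rceil,\qquad r_j^2=\lambda^2\left(1-\frac jp\right),\qquad b_j=1-\frac j{8p}\qquad(j=0,\ldots,J).
\]
We write $r=r_J$. Note that $r_{j-1}^2-r_j^2=d/p^2$. The index $j$ will run downward.

We start with a one-dimensional estimate. If $k\leq p$, let $W$ be uniform in $r\B$, and $\beta=(d-1)/(r^2-1)$. If $k>p$, let $W$ be a centered Gaussian vector with covariance $(r^2/d)I$, and $\beta=d/r^2$. In both cases, $p\leq\beta\leq p(1+CJ/\ell)\leq2p$. The first coordinate $Y_J$ of $W$ has a log-concave density whose logarithmic derivative at $1$ is $-\beta$, and whose value at $1$ is at most $C\sqrt p\,m(r)$. (In the Gaussian case, $d/r^4\leq C$, and therefore $e^{-d/(2r^2)}\leq Cm(r)$.) Since $\log(\lambda/r)\geq J/(2p)$, \eqref{eq:logder} yields $m(r)\leq m(\lambda)e^{-J/2}$. So the density of $Y_J$ is at most
\[
 C\sqrt p\,m(\lambda)e^{-J/2}e^{-\beta(y-1)}\qquad\mbox{for all }y\in\R.
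\]
Let $Y_j$ be the sum of $Y_J$ and an independent centered Gaussian variable of variance $(J-j)/p^2$. Convolution multiplies the last bound by $\exp(\beta^2(J-j)/(2p^2))$, which is at most $Ce^{(J-j)/2}$, because $J^2\leq C\ell$. As $N\leq k\sqrt p/m(\lambda)$, we see that $N$ times the density of $Y_j$ is at most $Ckp\,e^{-j/2}e^{-\beta(y-1)}$.

Let $\varphi(s)=e^{3s}$ for $s\leq0$, and $\varphi(s)=1+3s$ for $s\geq0$. This function is positive, convex and Lipschitz. Using $1\leq\beta/p\leq2$, we obtain
\begin{equation}\label{eq:profile}
 N\,\E\varphi\big(p(Y_j-b_j)\big)\leq Cke^{-j/2}e^{\beta j/(8p)}\int_\R\varphi(s)e^{-\beta s/p}\dd s\leq Cke^{-j/4}.
\end{equation}
In particular, $N\,\PP(|Y_J|>b_J)\leq Ck/\ell^2$.

Let $X_J$ be $W$ conditioned on $|\iprod{u_i}W|\leq b_J$ for all $i$. With $\Ent$ denoting differential entropy, we have
\begin{equation}\label{eq:start}
 \Ent(X_J)\geq\log\vol{r\B}-Ck\quad\mbox{and}\quad\E|X_J|^2\leq r^2.
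\end{equation}
Indeed, if $k\leq p$, the event on which we condition has probability at least $1-C/k\geq1/2$. If $k>p$, we apply Lemma~\ref{lem:gauss}. By (a), $\kappa\leq Ck/p^2$, and by (c),
\[
 \Ent(X_J)=\frac d2\log\frac{2\pi r^2}d+\frac{d\,\E|X_J|^2}{2r^2}-\kappa\geq\frac d2\log\frac{2\pi er^2}d-\sqrt{d\kappa}-\kappa.
\]
The first term on the right is at least $\log\vol{r\B}$, and $\sqrt{d\kappa}\leq Ck$.

Now let $j\geq1$, and suppose that $X_j$ is defined and satisfies $\iprod{u_i}{X_j}\leq b_j$ for all $i$. Given $X_j$, let $G_j$ be a centered Gaussian vector with covariance $p^{-2}I$, conditioned to lie in
\[
 \big\{x:|\iprod{u_i}x|\leq b_{j-1}-\iprod{u_i}{X_j}\mbox{ for all }i\big\},
\]
and let $e^{-\kappa_j}$ be the probability of this event. Put $X_{j-1}=X_j+G_j$. Then $\iprod{u_i}{X_{j-1}}\leq b_{j-1}$ for all $i$. In the end, $X_0\in P$.

For every non-negative convex Lipschitz function $f$, we have $\E f(\iprod{u_i}{X_j})\leq2\E f(Y_j)$. For $j=J$, this is clear if $k\leq p$, and follows from Lemma~\ref{lem:gauss}(b) otherwise. It passes from $j$ to $j-1$ by the same lemma, since Gaussian convolution preserves this class of functions. Furthermore, a standard Gaussian variable $\gamma$ satisfies $-\log\PP(|\gamma|\leq a+1/8)\leq C\varphi(-a)$ for all $a\geq0$. Thus, by Lemma~\ref{lem:gauss}(a) and \eqref{eq:profile},
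\begin{equation}\label{eq:cost}
 \E\kappa_j\leq C\sum_{i=1}^N\E\varphi\big(p(\iprod{u_i}{X_j}-b_j)\big)\leq Cke^{-j/4}.
\end{equation}

The relative entropy of $X_j$ with respect to the centered Gaussian measure with covariance $(r_j^2/d)I$ is
\[
 D_j=-\Ent(X_j)+\frac d2\log\frac{2\pi er_j^2}d-\frac{d\,\Delta_j}{2r_j^2},\qquad\mbox{where }\Delta_j=r_j^2-\E|X_j|^2.
\]
The pair $(X_j,G_j)$ has relative entropy $D_j+\E\kappa_j$ with respect to the product of the two Gaussian measures involved. Passing to the sum does not increase relative entropy, so $D_{j-1}\leq D_j+\E\kappa_j$. By \eqref{eq:cost}, $D_0\leq D_J+Ck$. Since $G_j$ has conditional mean zero, Lemma~\ref{lem:gauss}(c) and \eqref{eq:cost} give
\[
 \Delta_0-\Delta_J=\sum_{j=1}^J\left(\frac d{p^2}-\E|G_j|^2\right)\leq\frac2{p^2}\sum_{j=1}^J\sqrt{d\,\E\kappa_j}\leq\frac{Ck}{p^{3/2}}.
\]
As $\Delta_J\geq0$ and $r\leq\lambda$, it follows that
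\[
 \Ent(X_0)\geq\Ent(X_J)+d\log\frac\lambda r-Ck-\frac p2(\Delta_0-\Delta_J)\geq\log\vol{\lambda\B}-Ck,
\]
where we used \eqref{eq:start}. A random point of $P$ has entropy at most $\log\vol P$. This proves Claim~\ref{claim:ball}, and with it, Theorem~\ref{thm:ball}.

\section{Proof of Theorem~\ref{thm:diam} and Corollary~\ref{cor:asymp}}

Let $u$ be a uniform random unit vector with first coordinate $u_1$, and let $\alpha(r)=\E(ru_1-1)_+$. This function is continuous, and strictly increasing for $r\geq1$. With $t=1/\lambda$, integration by parts and \eqref{eq:cap} give
\begin{equation}\label{eq:alpha}
\begin{split}
 \alpha(\lambda)&\asymp\lambda\sqrt d\int_t^1(y-t)(1-y^2)^{\frac{d-3}2}\dd y\\
 &=\frac{\sqrt d}{d-1}\int_t^1\frac{(1-y^2)^{\frac{d-1}2}}{y^2}\dd y\geq\frac{c\lambda^3}{d^{3/2}}\left(1-\lambda^{-2}\right)^{\frac{d+1}2}.
\end{split}
\end{equation}
Let $\eps=\alpha(\lambda)/2\leq1$, and define $\lambda'\in(1,\lambda)$ by $\alpha(\lambda')=\eps$.

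For $\eta>0$, the points at distance $\eta$ from $\cap\FF$ form a compact set. Each of them lies outside a closed half-space that contains a member of $\FF$ in its interior, and finitely many of these half-spaces exclude them all. If $\eta$ is small, their intersection is a $d$-dimensional polytope $K$ whose diameter $D$ satisfies $\lambda'D\leq\lambda\diam(\cap\FF)$. After a translation,
\[
 K=\{x:\iprod{q_i}x\leq1,\ i=1,\ldots,m\}.
\]
By \eqref{eq:alpha}, it suffices to select $Cd/\eps$ of these half-spaces whose intersection has diameter at most $\lambda'D$.

Triangulating the normal cones of $K$, we obtain bounded measurable functions $a_i\geq0$ on the sphere with $\sum_ia_i(u)q_i=u$ and $\sum_ia_i(u)=h_K(u)$. Let $\mu_i=\E a_i(u)$. Then
\[
 \sum_i\mu_iq_i=0\quad\mbox{and}\quad\sum_i\mu_i=\E h_K(u)\leq D/2.
\]
Apply Lemma~\ref{lem:net} to the points $q_i$ with $\mu_i>0$, and let $P$ be the intersection of the half-spaces with index in $S$. For $x\in P$, the lemma, used with $g(q)=1-\iprod qx$, yields
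\begin{equation}\label{eq:hinge}
 \E\big(\iprod ux-h_K(u)\big)_+\leq\sum_i\mu_i\big(\iprod{q_i}x-1\big)_+\leq\eps\,\E h_K(u).
\end{equation}
Let $x,y\in P$. Since $h_K(u)+h_K(-u)\leq D$, we have
\[
 \big(\iprod u{x-y}-D\big)_+\leq\big(\iprod ux-h_K(u)\big)_++\big(\iprod{-u}y-h_K(-u)\big)_+.
\]
Taking expectations and using \eqref{eq:hinge}, we get $\alpha(|x-y|/D)\leq\eps$, that is, $|x-y|\leq\lambda'D$. Theorem~\ref{thm:diam} follows.

We turn to Corollary~\ref{cor:asymp}. For $s\geq1$, let $\lambda(s)=(1-e^{-2s/d})^{-1/2}$. Then $p=d/\lambda(s)^2$ lies in $[1,2s]$. Up to universal factors, the bounds in Theorems~\ref{thm:vol} and~\ref{thm:ball} equal $dp^{-1/2}e^{s(1-1/d)}$, and the one in Theorem~\ref{thm:diam} equals $dp^{3/2}e^{s(1+1/d)}$. By the isodiametric inequality, Theorem~\ref{thm:ball} is a lower bound for the diameter problem as well. Fix $\eta\in(0,1)$. If $d$ and $N/d$ are large, then, in both problems, $N$ sets suffice for $s=(1-\eta)\log(N/d)$, and do not suffice for $s=(1+\eta)\log(N/d)$. By the concavity of $1-e^{-s}$, the two values of $\lambda(s)$ differ by a factor of at most $\sqrt{(1+\eta)/(1-\eta)}$. This proves the corollary.

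\begin{rem}
The argument also gives a quantitative Steinitz theorem. Assume that the convex hull of $q_1,\ldots,q_m$ contains $\B$. Then $h_K\leq1$ on the sphere, and \eqref{eq:hinge} shows that $\alpha(|x|)\leq\eps$ on $P$. So the convex hull of the selected points contains $\lambda^{-1}\B$, and their number obeys the bound of Theorem~\ref{thm:diam}.
\end{rem}

\section{Proof of Lemmas~\ref{lem:deep} and~\ref{lem:drop}}\label{sec:deep}

For Lemma~\ref{lem:deep}, we use the Ulam floating body. Its comparison with the set of deep points is due to Huang, Slomka and Werner \cite{HSW19}. We estimate its volume by the symmetrization argument known for centroid bodies, cf.\ \cite{CG02}.

Scale $P$ so that $\vol P=\vol{r\B}$, and write $\delta=\delta(r)$. Let $U(P)$ be the set of the centroids of all measurable functions $f:P\to[0,1]$ with integral $\delta\vol P$. This set is convex.

Every point $x$ of $U(P)$ is $\delta/e$-deep. Indeed, fix $v\neq0$, and consider the cap $P\cap\{\iprod v\cdot\geq s\}$ of volume $\delta\vol P$. Its centroid $y$ maximizes $\iprod v\cdot$ on $U(P)$. By Gr\"unbaum's theorem \cite{Gr60}, the centroid of a convex body is $1/e$-deep in it. So at least a $1/e$ fraction of the cap lies in $\{\iprod v\cdot\geq\iprod vy\}$, which is contained in $\{\iprod v\cdot\geq\iprod vx\}$.

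We need to show that $\vol{U(P)}\geq\vol\B$. Let $P'$ be a Steiner symmetral of $P$. In suitable coordinates, $P$ is the image of $P'$ under a volume preserving map $(y,t)\mapsto(y,t+\psi(y))$, where $y\in\R^{d-1}$ and $t\in\R$. Let $(y_0,t_0)\in U(P')$ be the centroid of $f$. The mirror image of $f$ has centroid $(y_0,-t_0)$. When the two functions are carried over to $P$, both centroids move vertically by the same amount, the $f$-average of $\psi$. So each vertical chord of $U(P)$ is at least as long as the corresponding chord of $U(P')$, and $\vol{U(P)}\geq\vol{U(P')}$.

A cap of $r\B$ of volume $\delta\vol P$ has its centroid outside $\B$. The same holds for the caps of $r'\B$ of this volume, if $r'<r$ is close to $r$. Finitely many Steiner symmetrizations turn $P$ into a body $P''\supset r'\B$. Then $U(P'')\supset\B$, which proves Lemma~\ref{lem:deep}.

Next, we prove Lemma~\ref{lem:drop}; for estimates of this type with very many facets, see \cite{RSW01}. We may assume that $\vol P=1$, and that no half-space is redundant. Decomposing $P$ into pyramids with apex at its centroid, we find a facet whose $(d-1)$-volume $a$ and whose distance $h$ from the centroid (measured to its hyperplane) satisfy $ah\leq d/n$.

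Let $Q$ be the intersection of the other $n-1$ half-spaces. Let $f(t)$ be the $(d-1)$-volume of the section of $Q$ parallel to this facet at signed distance $t$, where $t\geq0$ on $P$. The function $f$ is log-concave, and $f(0)=a$. By Markov's inequality, $\int_0^{2h}f\geq1/2$. So there is a $t_0\in(0,2h]$ with
\[
 f(t_0)\geq\frac1{4h}\geq\frac{na}{4d}\geq ea.
\]
By log-concavity, $f(-t)\leq ae^{-t/t_0}$ for $t\geq0$. Hence $\vol{Q\setminus P}\leq at_0\leq2d/n$, and Lemma~\ref{lem:drop} is proved.

\section{Proof of Lemma~\ref{lem:net}}\label{sec:net}

We write $K\ominus L=\{z:z+L\subset K\}$. The idea of certifying an inclusion between zonotopes by the volume of such a difference is due to Reis and Rothvoss \cite{RR26}. We need to locate a point of the difference on a given line, close to the origin. For this, we replace volume by a minimized Laplace transform, as in the entropic barrier \cite{BE19}.

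We may assume that the points $q_i$ affinely span $\R^d$, and that $\eps\leq1/2000$. It suffices to obtain the conclusion with $C\eps$ in place of $\eps$. Let $n=d+1$, and define in $\R^n$
\[
 v_i=\mu_i(q_i,1),\qquad b=\sum_iv_i,\qquad Z=\sum_i[0,v_i],\qquad Z_w=\sum_iw_i[0,v_i],
\]
where $w\in[0,\infty)^m$. We will find $w$ and $\tau$ with
\begin{equation}\label{eq:goal}
 |\supp w|\leq Cn/\eps,\qquad0<\tau\leq C\eps,\qquad\tau b+Z\subset Z_w.
\end{equation}
This proves the lemma with $S=\supp w$. Indeed, regard $g$ as a linear function on $\R^n$. It is non-negative on $Z_w$, and its minimum on $Z$ is $-\sum_ig(v_i)_-$. Hence $\sum_ig(v_i)_-\leq\tau g(b)$. In particular, $g(b)\geq0$, and so $\tau g(b)\leq C\eps g(b)$.

Let $\Theta=\{\theta\in\R^n:\iprod\theta b=n/\eps\}$. For a polytope $L\subset\R^n$, possibly empty, put
\[
 \Psi(L)=\inf_{\theta\in\Theta}\log\int_Le^{-\iprod\theta z}\dd z.
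\]
If the line $\R b$ misses the interior of $L$, then $\Psi(L)=-\infty$, by separation. Otherwise, the function of $\theta$ is strictly convex and tends to infinity on $\Theta$, so it has a unique minimizer $\theta$. In this case, let $\rho(z)=e^{-\iprod\theta z-\Psi(L)}$. It is a probability density on $L$, and we use the same letter for the measure. By minimality, the centroid of $\rho$ lies on $\R b$. Let
\[
 p_i=\sum_F\iprod{\nu_F}{v_i}_+\int_F\rho,
\]
where $F$ runs over the facets of $L$, and $\nu_F$ is the outer unit normal. Looking at how far each facet moves, we have, as $s\to0+$,
\begin{equation}\label{eq:variation}
\begin{gathered}
 \rho\big(L\cap(L-sv_i)\big)=1-sp_i+o(s),\qquad\rho(L\ominus sZ)=1-s\sum_ip_i+o(s),\\
 \int_{L+sZ_w}\rho=1+s\sum_iw_ip_i+o(s).
\end{gathered}
\end{equation}
By the divergence theorem, $\sum_F\iprod{\nu_F}{v_i}\int_F\rho=-\iprod\theta{v_i}$. Thus
\begin{equation}\label{eq:div}
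 \iprod\theta{v_i}_-\leq p_i.
\end{equation}

The center $b/2$ of $Z$ is an interior point of $Z$. Let $\theta^0$, $\rho^0$ and $p_i^0>0$ be the above data for $L=Z$. The centroid of $\rho^0$ is a positive multiple of $b$, as its last coordinate is positive. Differentiating $\int_{(1+s)Z}\rho^0$ at $s=0$, we get
\begin{equation}\label{eq:pzero}
 \sum_ip_i^0=n-\int_Z\iprod{\theta^0}z\rho^0(z)\dd z\leq n.
\end{equation}
Write $\pi(w)=\sum_iw_ip_i^0$. By the Pr\'ekopa--Leindler inequality, $\log\int_{Z+sZ_w}\rho^0$ is concave in $s$. So \eqref{eq:variation} gives
\begin{equation}\label{eq:upper}
 \log\int_{Z+Z_w}e^{-\iprod{\theta^0}z}\dd z\leq\Psi(Z)+\pi(w).
\end{equation}

For $w\in[0,\infty)^m$ and $t\in[0,2]$, let $L(w,t)=(Z+Z_w)\ominus tZ$, and
\[
 \Phi(w,t)=\Psi\big(L(w,t)\big)-2\pi(w)-\frac\eps{250}|\supp w|+5000\,nt.
\]
The function $\Phi$ is upper semicontinuous. Since $L(w,t)\subset Z+Z_w$, \eqref{eq:upper} shows that $\Phi\to-\infty$ as $|w|\to\infty$. Fix a point $(w,t)$ where $\Phi$ is maximal. Let $L=L(w,t)$, and let $\theta,\rho,p_i$ refer to this polytope. From $\Phi(w,t)\geq\Phi(0,0)=\Psi(Z)$ we obtain
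\begin{equation}\label{eq:lower}
 \Psi(L)\geq\Psi(Z)+2\pi(w)+\frac\eps{250}|\supp w|-10^4n.
\end{equation}
Together with \eqref{eq:upper}, this yields $|\supp w|\leq Cn/\eps$.

\begin{claim}\label{claim:pressure}
For every $i$, we have $p_i\leq1000\big(\eps\iprod\theta{v_i}_++p_i^0\big)$.
\end{claim}

Suppose that this fails for some $i$. The function $s\mapsto\rho(L\cap(L-sv_i))$ is continuous and log-concave, so by \eqref{eq:variation}, it is at most $e^{-sp_i}$ for $s\geq0$. Hence it equals $1-\eps$ for some $s\in(0,2\eps/p_i]$. With $v=sv_i$, we have $\iprod\theta v\leq1$ and $2sp_i^0\leq\eps/250$. Let $D=\{z\in L:z+v\notin L\}$, so that $\rho(D)=\eps$.

Increase $w_i$ by $s$. The two penalty terms of $\Phi$ grow by at most $\eps/125$ in total. The new polytope $L'$ contains $L+[0,v]$, and hence, it contains the disjoint sets $L$ and $D+v$. Any point of $\Theta$ is of the form $\theta-\xi$ with $\xi\perp b$. Under $\rho$, the random variable $X(z)=\iprod\xi z$ has mean zero, and
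\begin{equation}\label{eq:gain}
 e^{-\Psi(L)}\int_{L'}e^{-\iprod{\theta-\xi}z}\dd z\geq\E e^X+e^{\iprod\xi v-1}\,\E\big(e^X\mathbf 1_D\big).
\end{equation}
We show that the right-hand side is at least $1+\eps/110$. We may assume that $\E e^X\leq1+\eps/10$. The function $e^x-1-x$ is non-negative, and it is at least $1/e$ for $|x|\geq1$. So $\rho(|X|>1)\leq\eps/2$. Since $\iprod\theta v\leq1$, the points $z\in L\setminus D$ with $|X(z+v)|>1$ have measure at most $e\eps/2$. Thus there is a $z$ with $|X(z)|\leq1$ and $|X(z+v)|\leq1$, which gives $\iprod\xi v\geq-2$. Also, $\E e^X\geq1$ and $\E(e^X\mathbf 1_D)\geq\eps/(2e)$. So the right-hand side of \eqref{eq:gain} is at least $1+\eps/(2e^4)\geq1+\eps/110$.

Consequently, $\Psi(L')\geq\Psi(L)+\eps/120$. This contradicts the maximality of $\Phi$, and proves Claim~\ref{claim:pressure}.

By \eqref{eq:div}, $\sum_i\iprod\theta{v_i}_+\leq n/\eps+\sum_ip_i$. Summing the inequalities of the claim, and using \eqref{eq:pzero}, we get $\sum_ip_i\leq2000n+1000\eps\sum_ip_i$. Therefore $\sum_ip_i\leq4000n$.

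Suppose that $t<2$. Increasing $t$ by a small $s>0$ replaces $L$ by $L\ominus sZ$. The minimizer for this polytope tends to $\theta$ as $s\to0$, and the second expansion in \eqref{eq:variation} is locally uniform in $\theta$. Hence
\[
 \Psi(L\ominus sZ)\geq\Psi(L)-s\sum_ip_i-o(s)\geq\Psi(L)-4000ns-o(s),
\]
and $\Phi$ increases, a contradiction. So $t=2$, and $L=(Z+Z_w)\ominus2Z=Z_w\ominus Z$.

Finally, let $\tau_0$ be the smallest number with $\tau_0b\in L$. As $L\subset Z_w$, we have $\tau_0\geq0$. The line $\R b$ meets the interior of $L$. So a supporting hyperplane of $L$ at $\tau_0b$ provides a $\theta^1\in\Theta$ with $\iprod{\theta^1}z\geq\tau_0n/\eps$ for all $z\in L$. We test the infimum defining $\Psi(L)$ at $(\theta^0+\theta^1)/2$. Using $L/2\subset Z+Z_w$ and \eqref{eq:upper}, we obtain
\[
 \Psi(L)\leq-\frac{\tau_0n}{2\eps}+\log\left(2^n\int_{L/2}e^{-\iprod{\theta^0}z}\dd z\right)\leq-\frac{\tau_0n}{2\eps}+n+\Psi(Z)+\pi(w).
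\]
By \eqref{eq:lower}, $\tau_0\leq C\eps$. Any $\tau$ slightly larger than $\tau_0$ satisfies \eqref{eq:goal}. This completes the proof of Lemma~\ref{lem:net}.

\end{document}
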